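\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}

\begin{document}

\title{Minimal conductivity at quantum Hall transition with spin-flip scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the existence of a metal with conductivity of order $e^2/h$ in a Chalker--Coddington network with spin-flip scattering by nuclei. The coherent part of the scattering is obtained from the exact electron--nucleus amplitudes, and the part recorded by a nucleus is re-emitted elastically by a reservoir. For any unitary scatterer dephased by such reservoirs, the distance of $\sigma_{xy}$ from the nearest multiple of $e^2/h$ is at most $5\sigma_{xx}$, whatever the disorder, the size and the dephasing rate. It follows that $\sigma_{xx}$ is at least $e^2/10h$ at each of the two spin-split transitions, and at least $e^2/20h$ in energy ranges whose width does not vanish in the thermodynamic limit. At strong exchange the metallic range grows linearly with the coupling instead of collapsing.
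\end{abstract}

\maketitle

Between two plateaus of the integer quantum Hall effect (QHE) \cite{vonKlitzing} the Hall conductivity $\sigma_{xy}$ loses its quantization, and the dissipative conductivity $\sigma_{xx}$ passes through a peak. In an infinite coherent sample the peak is expected to shrink to one energy \cite{Khmelnitskii}. The Chalker--Coddington (CC) network \cite{CC} is the standard model of this transition, but few of its properties have been proved. It is known to be localized far from the transition \cite{ABJ}. A disordered Landau band is known to contain an energy with unbounded spreading of wave packets \cite{GKS}, which gives no bound on the conductivity. The conductivity at a transition has been computed rigorously for clean conical band touchings \cite{FMG}. Relations between $\sigma_{xx}$ and $\sigma_{xy}$ include the semicircle law for classical two-phase media \cite{DR} and a similar curve for Dirac fermions in the self-consistent Born approximation \cite{SCBA}. Partially coherent Hall systems have been studied largely by numerical methods \cite{PA,XSW,Zhou}. Noise has been proved to restore diffusion in an Anderson insulator, with a diffusion constant that vanishes together with the noise \cite{FS}.

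In this paper we establish lower bounds on $\sigma_{xx}$ for the QH transition in the presence of nuclear spins. Kagalovsky and Chudnovskiy \cite{KC} solved the scattering problem for a saddle point carrying a nuclear spin. From simulations of an effective network they predicted metallic regions between the plateaus $\sigma_{xy}=0,1,2$, which collapse at strong exchange. Later they attributed the metal to decoherence and estimated its width by a scaling argument \cite{KC2}. We keep their scattering amplitudes, describe the decoherence by B\"uttiker reservoirs \cite{Buttiker}, and prove that the metal exists. The main step is a bound on $\sigma_{xx}$ that depends neither on the disorder nor on the degree of coherence. To our knowledge no such bound was available.

We consider unpolarized spin-1/2 nuclei. As in Ref.~\cite{KC}, $\epsilon$, $\Delta\geq0$ and $\delta>0$ are the dimensionless energy, Zeeman splitting and exchange coupling, and $\mathcal D=\sqrt{\Delta^2+\delta^2}$. Conductivities are measured in units of $e^2/h$ and refer to a sample of size $L\times L$. We obtain three results.

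(i) For every $L$ and every realization of disorder,
\begin{equation}
\dist(\sigma_{xy},\mathbb Z)\leq 5\,\sigma_{xx}.
\label{main}
\end{equation}
This inequality holds for an arbitrary finite unitary scatterer closed into a torus by elastic reservoirs.

(ii) For every $L$, every realization and every energy, $\sigma_{xx}\geq P^2/16$, where $P>0$ is the spin-flip probability at a node. In particular,
\begin{equation}
\sigma_{xx}\geq10^{-3}(\delta/\mathcal D)^4\quad\mbox{for}\quad|\epsilon|\leq\mathcal D/2-1 .
\label{strong}
\end{equation}

(iii) Let the link phases be independent and uniformly distributed, and prescribe any probability smaller than one. There is a width $w>0$, independent of $L$, such that the following holds with at least that probability for each sufficiently large $L$. The Hall conductivity takes the values $1/2$ and $3/2$ at two energies $\epsilon_c$, and for both of them
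\begin{equation}
\sigma_{xx}(\epsilon_c)\geq\frac1{10},\qquad
\min_{|\epsilon-\epsilon_c|\leq w/2}\sigma_{xx}(\epsilon)\geq\frac1{20}.
\label{window}
\end{equation}
For $\delta\leq1$ and any $\gamma>0$ one can take $w=c\,\delta^{2+\gamma}$, with $c>0$ independent of $\delta$.

We begin with a single node. The four spin eigenstates of the electron and the nucleus meet the saddle point at the energies $\epsilon_{\uparrow,\downarrow}=\epsilon\pm\Delta/2-\delta/2$ and $\epsilon_{1,2}=\epsilon\mp\mathcal D/2$ \cite{KC}. In the state $\nu$ the node rotates the two link amplitudes by an angle $\alpha_\nu\in(0,\pi/2)$, where $\tan\alpha_\nu=e^{\pi\epsilon_\nu/2}$ \cite{FH}. Only the part of the wave that leaves no record in the nucleus can interfere with waves that avoid the node. Its amplitude is the scattering matrix averaged over the nuclear state. This average conserves the electron spin $s$. It equals $z_s$ times a rotation by an angle $\vartheta_s$, with
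\begin{equation}
z_se^{i\vartheta_s}=\frac12e^{i\alpha_s}
+\frac{\mathcal D\mp\Delta}{4\mathcal D}e^{i\alpha_1}
+\frac{\mathcal D\pm\Delta}{4\mathcal D}e^{i\alpha_2},
\label{z}
\end{equation}
where the upper signs refer to $s=\,\uparrow$. The probability of leaving a record, $\eta_s=1-z_s^2$, is the variance of the phase factors in Eq.~(\ref{z}). The last two terms alone give
\begin{equation}
\eta_s\geq P\equiv\frac{\delta^2}{2\mathcal D^2}\sin^2\frac{\alpha_2-\alpha_1}{2}
\geq\frac{\delta^2}{32}e^{-\pi|\epsilon|-\pi\mathcal D/2}.
\label{P}
\end{equation}
The last step uses $d\alpha_\nu/d\epsilon=\pi/[4\cosh(\pi\epsilon_\nu/2)]$.

To build a network one has to dispose of the nuclear record. In Ref.~\cite{KC} this is done by a random unitary operation on the links, which leaves the network coherent. We treat the record as irreversible. The recorded part of the flux enters a reservoir attached to the node. The reservoir returns it at the same energy and without phase memory, equally into both links and both spins. This is the assumption that defines our model.

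The sample consists of $L^2$ counterclockwise loops centered on the sites of a square lattice, with $L\geq2$. Each loop has four links, which join the midpoints of the adjacent bonds. Neighboring loops touch at the nodes. For a given spin, whose index we suppress, one step of coherent motion is the unitary matrix $U=\Pi R$. Here $R$ rotates the two amplitudes entering each node by $\vartheta$, and $\Pi$ moves every amplitude to the next link of its loop and multiplies it by the link phase. At the $4L$ midpoints on the boundary there is no rotation. At the end of every link a beam splitter couples the wave $\psi$ to one channel of the local reservoir,
\[
\psi=zU\psi+\sqrt\eta\,\xi^{\mathrm{in}},\qquad
\xi^{\mathrm{out}}=\sqrt\eta\,U\psi-z\,\xi^{\mathrm{in}} .
\]
The unitary scattering matrix between the reservoir channels is therefore the direct sum over spins of
\begin{equation}
S=(U-z)G,\qquad G=(1-zU)^{-1}.
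\label{S}
\end{equation}
We will use $S+z=\eta UG$, $1+zS=\eta G$, and
\begin{equation}
[g,S]=\eta\,G[g,U]G,\quad \|G\|\leq2/\eta,\quad\|G^{-1}\|\leq2,
\label{comm}
\end{equation}
where $g$ is any matrix. Below $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Reservoirs on opposite edges are identified, so that the sample becomes a torus with two incoherent seams.

The conductivity tensor is defined as follows. The probability of scattering from channel $k$ to channel $l$ is $T_{kl}=|S_{lk}|^2$, and its rows and columns sum to one. If the channels are held at potentials $g_k$, channel $l$ injects the current $I_l=\sum_kT_{kl}(g_l-g_k)$. Regarding real functions on channels as diagonal matrices, we set
\begin{equation}
\mathcal B(f,g)=\sum_lf_lI_l=\Tr f\,(g-SgS^\dagger),
\label{B}
\end{equation}
so that $\mathcal B(g,g)=\frac12\|[g,S]\|_2^2$. We call a function periodic if it is constant on each reservoir of the torus. Let $f_1,f_2$ be the coordinates of the channels in units of the sample side. Within one reservoir they differ by integers. A unit voltage in direction $j$ produces the potential $u_j=f_j+\chi_j$, where $\chi_j$ is periodic. Current conservation requires
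\begin{equation}
\mathcal B(\chi,u_j)=0\quad\mbox{for all periodic }\chi .
\label{Kirchhoff}
\end{equation}
These equations are solvable, because $\mathcal B(\chi,\chi)=0$ implies $[\chi,S]=0$ and hence $\mathcal B(\chi,\cdot)=0$. The current through the seam normal to direction $i$ is
\begin{equation}
\sigma_{ij}=\mathcal B(f_i,u_j)=\mathcal B(u_i,u_j).
\label{sigma}
\end{equation}
We write $\sigma_{xx}=(\sigma_{11}+\sigma_{22})/2$ and $\sigma_{xy}=(\sigma_{12}-\sigma_{21})/2$. With ${\bf u}=(u_1,u_2)$ and ${\bf v}_{kl}={\bf u}_l-{\bf u}_k$,
\begin{equation}
\sigma_{xx}=\frac14\sum_{kl}T_{kl}|{\bf v}_{kl}|^2,\quad
\sigma_{xy}=\frac12\sum_{kl}T_{kl}\,{\bf u}_k\times{\bf u}_l .
\label{moments}
\end{equation}
For clean narrow bands a second moment of this kind has been related to the quantum metric \cite{WS}.

Our proof of Eq.~(\ref{main}) uses only Eqs.~(\ref{B})--(\ref{moments}) and the unitarity of $S$. We place channel $k$ at the point ${\bf u}_k$ in the plane of the two potentials. For a point ${\bf a}$ outside the segments $[{\bf u}_k,{\bf u}_l]$, let $\beta_{kl}\in(-\pi,\pi)$ be the oriented angle under which the segment is seen from ${\bf a}$. Define the circulation
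\begin{equation}
m({\bf a})=\frac1{2\pi}\sum_{kl}T_{kl}\,\beta_{kl}.
\end{equation}
By Birkhoff's theorem $T$ is a convex combination of permutations. Thus $m$ is the mean winding number of a finite family of closed polygons. It is bounded and has compact support, and Eq.~(\ref{moments}) gives $\int m\,d^2a=\sigma_{xy}$. We show first that $m$ is nearly an integer, and second that its periodic sum is nearly constant.

For the first step we combine the flux insertion familiar from the index theory of the QHE \cite{index} with the determinant argument for almost commuting unitaries \cite{EL}. Let $F$ be diagonal with entries $e^{i\theta_k}$, where $\theta_k$ is the polar angle of ${\bf u}_k-{\bf a}$. Put $H=SF^\dagger S^\dagger$, $V=FH$ and $\tilde V=HF$. Since $\det V=1$, the eigenphases $\lambda_n\in(-\pi,\pi]$ of $V$ add up to a multiple of $2\pi$. Direct multiplication gives
\begin{gather*}
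\Tr V=\sum T_{kl}e^{i\beta_{kl}},\qquad \Tr F^2H^2=\sum T_{kl}e^{2i\beta_{kl}},\\
\Tr V^2-\Tr F^2H^2=\tfrac12\Tr(V-\tilde V)^2 .
\end{gather*}
In terms of the odd function
\[
q(\lambda)=\lambda-\tfrac43\sin\lambda+\tfrac16\sin2\lambda=\tfrac23\int_0^\lambda(1-\cos x)^2dx
\]
these identities yield
\begin{eqnarray}
\sum_n\lambda_n-2\pi m&=&\sum_nq(\lambda_n)-\tfrac1{12}\,\mathrm{Im}\Tr(V-\tilde V)^2\nonumber\\
&&-\sum T_{kl}\,q(\beta_{kl}).
\label{identity}
\end{eqnarray}
The ratio $q(\lambda)/(1-\cos\lambda)^2$ equals $\frac{2\lambda}{3}\int_0^1[\sin(\tau\lambda/2)/\sin(\lambda/2)]^4d\tau$, which increases on $(0,\pi]$ up to the value $\pi/4$. Hence $|q(\lambda)|\leq\frac\pi4(1-\cos\lambda)^2$.

To estimate the first two terms of Eq.~(\ref{identity}), write $V=1-A+iE$ and $\tilde V=1-\tilde A+i\tilde E$ with Hermitian $A,E,\tilde A,\tilde E$. Unitarity gives $A,\tilde A\geq0$. Because $\tilde V=F^\dagger VF$, both $\|A\|_2^2$ and $\|\tilde A\|_2^2$ equal $X=\sum_n(1-\cos\lambda_n)^2$. Let $Y=\sum T_{kl}(1-\cos\beta_{kl})^2$. We take the squared norm of the identity
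\[
V+\tilde V^\dagger-2=(FSF^\dagger+F^\dagger SF-2S)S^\dagger
\]
and separate its Hermitian and anti-Hermitian parts. The result is
\begin{equation}
\|A+\tilde A\|_2^2+\|E-\tilde E\|_2^2=4Y .
\end{equation}
Since $\Tr A\tilde A\geq0$, we have $\|A-\tilde A\|_2^2\leq2X\leq\|A+\tilde A\|_2^2$. Therefore $\|E-\tilde E\|_2^2\leq4Y-2X$ and $X\leq2Y$. Moreover, $\mathrm{Im}\Tr(V-\tilde V)^2=-2\Tr(A-\tilde A)(E-\tilde E)$. The first two terms of Eq.~(\ref{identity}) are thus bounded in modulus by
\[
\frac\pi4X+\frac13\sqrt{X(2Y-X)}\leq\Big(\frac\pi4+\sqrt{\frac{\pi^2}{16}+\frac19}\,\Big)Y ,
\]
and we obtain
\begin{equation}
2\pi\dist(m,\mathbb Z)\leq1.64\,Y+\sum T_{kl}\,q(|\beta_{kl}|).
\label{local}
\end{equation}

We now integrate over ${\bf a}$. The points from which a segment of length $v$ is seen under an angle larger than $\beta$ fill two circular segments, of total area $v^2(\pi-\beta+\sin\beta\cos\beta)/(2\sin^2\beta)$. Integrating this area over $0<\beta<\pi$ against the derivatives of $(1-\cos\beta)^2$ and of $q(\beta)$, we find
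\begin{eqnarray*}
\int(1-\cos\beta)^2d^2a&=&(2\pi\ln2-\tfrac\pi2)\,v^2\leq2.785\,v^2,\\
\int q(|\beta|)\,d^2a&=&(\tfrac83-\tfrac{\pi^2}6)\,v^2\leq1.022\,v^2 .
\end{eqnarray*}
Together with Eqs.~(\ref{moments}) and (\ref{local}) this gives
\begin{equation}
\int\dist(m,\mathbb Z)\,d^2a\leq3.6\,\sigma_{xx}.
\label{step1}
\end{equation}

The second step uses current conservation. Let $\Phi$ be a smooth function on the plane with unit periods. Then $\chi_k=\Phi({\bf u}_k)$ is periodic, and Eq.~(\ref{Kirchhoff}) reads $\sum T_{kl}\Phi({\bf u}_l){\bf v}_{kl}=0$. We substitute
\[
\Phi({\bf u}_l)=\int_0^1\left[\Phi+\tau\,{\bf v}_{kl}\cdot\nabla\Phi\right]({\bf u}_k+\tau{\bf v}_{kl})\,d\tau
\]
and apply Stokes' theorem to the first term. This gives $\sum_i\int M_{ij}\,\partial_i\Phi\,d^2a=0$, where
\begin{eqnarray}
M_{ij}&=&e_{ij}\,m+K_{ij},\\
K({\bf a})&=&\sum T_{kl}{\bf v}_{kl}{\bf v}_{kl}^T\int_0^1\!\tau\,\delta^{(2)}({\bf a}-{\bf u}_k-\tau{\bf v}_{kl})\,d\tau ,\nonumber
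\end{eqnarray}
and $e_{ij}$ is antisymmetric with $e_{12}=1$. The matrix measure $K$ is symmetric and non-negative. Its integral is the symmetric part $\sigma^{\mathrm{sym}}$ of the conductivity tensor.

Let a bar denote the sum over all integer translates, and $\langle\cdot\rangle$ the average over the unit square. After convolution with a smooth positive kernel, the columns of $\bar M$ are smooth periodic fields without divergence. Their Fourier components with nonzero wave vector are all perpendicular to that vector, so $\langle\det\bar M\rangle=\det\langle\bar M\rangle$. This property of the determinant is a standard tool in the theory of composites \cite{Milton}. Here it reads
\[
\langle\bar m^2\rangle+\langle\det\bar K\rangle=\sigma_{xy}^2+\det\sigma^{\mathrm{sym}} .
\]
We have $\det\bar K\geq0$, $\det\sigma^{\mathrm{sym}}\leq\sigma_{xx}^2$ and $\langle\bar m\rangle=\sigma_{xy}$. Since $\bar m$ is bounded, the smoothing can be removed, and
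\begin{equation}
\langle(\bar m-\sigma_{xy})^2\rangle\leq\sigma_{xx}^2 .
\label{step2}
\end{equation}
The distance to $\mathbb Z$ is subadditive. Equations (\ref{step1}) and (\ref{step2}) therefore give
\[
\dist(\sigma_{xy},\mathbb Z)\leq\langle|\bar m-\sigma_{xy}|\rangle+\langle\dist(\bar m,\mathbb Z)\rangle\leq4.6\,\sigma_{xx},
\]
which proves (i).

We return to the network, Eq.~(\ref{S}). In this paragraph and the next the angle $\vartheta$ may vary from node to node. Let $g$ depend only on the position of the channel. It commutes with $R$, so $g-UgU^\dagger$ is diagonal, and its entries are the increments $\nabla g$ along the links. There are $4L^2$ links, each with $|\nabla f_j|=1/2L$. On the torus $\nabla f_j$ is orthogonal to the gradient of every periodic function. Hence $\|\nabla u_j\|_2^2=1+\|\nabla\chi_j\|_2^2$. Summing over spins and using Eqs.~(\ref{P}) and (\ref{comm}), we get
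\begin{equation}
\sigma_{jj}=\frac12\|[u_j,S]\|_2^2\geq\frac{P^2}{16}\|\nabla u_j\|_2^2\geq\frac{P^2}{16}.
\label{positive}
\end{equation}
For $|\epsilon|\leq\mathcal D/2-1$ we have $\alpha_2-\alpha_1\geq2\arctan e^{\pi/2}-\pi/2>1.16$, and so $P>0.15\,\delta^2/\mathcal D^2$. This proves (ii). The same estimate shows that $u_j$ is unique up to a constant, so that $\sigma_{ij}$ is a smooth function of the parameters.

To prove (iii) we need to know how fast the conductivity can change. Suppose that $dS=iSQ\,d\tau$ with Hermitian $Q$. Since $f$ and $g$ commute, $d\mathcal B(f,g)=-i\Tr(S^\dagger fS-f)[Q,g]\,d\tau$, and
\begin{equation}
|d\mathcal B(f,g)/d\tau|\leq\|[f,S]\|_2\,\|[g,Q]\|_2 .
\label{dB}
\end{equation}
A change of the angle on some set of nodes gives $dU=iUh\,d\vartheta$, where $h$ acts on the links entering those nodes, $\|h\|\leq1$ and $[h,g]=0$. Differentiating Eq.~(\ref{S}) we find $Q=\eta G^\dagger hG$. For a change of $z$ we find $Q=-i(S-S^\dagger)/\eta$. Using $\eta[g,G]=z[g,S]$, we obtain $\|[g,Q]\|_2\leq\Lambda\|[g,S]\|_2$, with
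\begin{equation}
\Lambda=\max_s\Big(2\|hG\|\Big|\frac{d\vartheta}{d\tau}\Big|+\frac2\eta\Big|\frac{dz}{d\tau}\Big|\Big).
\end{equation}
Let $\tilde u_i$ solve the transposed problem, in which $\tilde u_i-f_i$ is periodic and $\mathcal B(\tilde u_i,\chi)=0$ for periodic $\chi$. Then $\sigma_{ij}=\mathcal B(\tilde u_i,u_j)$ and $\sigma_{ii}=\mathcal B(\tilde u_i,\tilde u_i)$. The variations of $\tilde u_i$ and $u_j$ are periodic, so they drop out of $d\sigma_{ij}$. Equation (\ref{dB}) gives $|d\sigma_{ij}/d\tau|\leq2\Lambda\sqrt{\sigma_{ii}\sigma_{jj}}$, and hence
\begin{equation}
|d\sigma_{xx}/d\tau|,\ |d\sigma_{xy}/d\tau|\leq2\Lambda\,\sigma_{xx}.
\label{Harnack}
\end{equation}
For $\tau=\epsilon$, Eq.~(\ref{z}) gives $z\geq1/\sqrt2$ and $|d(ze^{i\vartheta})/d\epsilon|\leq\pi/4$. Thus $\Lambda\leq3\pi/2P$, and
\begin{equation}
|d\ln\sigma_{xx}/d\epsilon|\leq3\pi/P .
\label{slope}
\end{equation}

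It remains to show that the plateaus survive at energies that do not depend on $L$. Only here do we use the randomness of the phases. We fix an integer $d\geq2$ and a small $\mu>0$, and denote by $C$ constants that depend only on $d$. Suppose that each $\vartheta_s$ lies within $\varphi$ of one of the limiting values $0$ and $\pi/2$, and that
\begin{equation}
\varphi\leq\mu/8,\qquad\varphi^{d+1}\leq\mu^dP/8,\qquad\eta_s\leq\mu^2 .
\label{cond}
\end{equation}
Let $n_H$ be the number of spin components for which the limiting value is $\pi/2$. We claim that the disorder average obeys
\begin{equation}
\mathbb E\left(\sigma_{xx}+|\sigma_{xy}-n_H|\right)\leq C\mu+\frac{C}{P^8L}.
\label{plateau}
\end{equation}

Following a standard idea of localization theory \cite{FSp}, we isolate the resonances, for each spin separately. Let $U_0$ and $G_0$ correspond to the limiting angle. At $\vartheta=0$ the matrix $U_0$ splits into the original loops. At $\vartheta=\pi/2$ it splits into clockwise four-link loops around the faces of the lattice and one counterclockwise edge loop. We call a four-link loop resonant if $\|G_0\|>1/\mu$ on it. These events are independent and have probability at most $C\mu$. The edge loop is always counted as resonant. We call a node remote if both of its loops are more than $d$ steps away from every resonant loop, where a step connects touching loops.

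Now turn the angles of all remote nodes linearly to their limiting value as $\tau$ runs from 0 to 1. Throughout the deformation $U-U_0$ has norm at most $\varphi$ and connects a loop only to itself and its neighbors. We iterate $G=G_0+zG_0(U-U_0)G$ a total of $d$ times. In the expansion of $hG$ all factors $G_0$ act on nonresonant loops, so
\[
\|hG\|\leq2/\mu+(2/P)(\varphi/\mu)^d .
\]
By Eq.~(\ref{cond}), $\Lambda\leq1$. By Eq.~(\ref{Harnack}), the deformation changes $\sigma_{xx}$ at most by a factor $e^2$, and $\sigma_{xy}$ at most by $C\sigma_{xx}$. It is therefore enough to prove Eq.~(\ref{plateau}) for the deformed network.

The deformed $U$ is a direct sum over isolated nonresonant loops and over clusters that surround resonant loops. The number of sets of $n$ four-link loops that contain a given loop and are connected at range $2d+2$ is at most $C^n$. Such a set is entirely resonant with probability at most $(C\mu)^n$, and it adds at most $Cn$ loops to a cluster. We sum over $n$ for small $\mu$. The cubes of the sizes of the bulk clusters then add up to at most $C\mu L^2$ on average. The number $N$ of links in the cluster of the edge loop satisfies $\mathbb EN\leq CL$.

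Consider the contribution of an isolated loop or a bulk cluster to $\sigma_{ij}=\mathcal B(f_i,u_j)$. It does not change if we subtract from $f_i$ its value $f_i^0$ at one channel of the cluster. Since $[u_j,S]$ has zero diagonal, the contribution equals
\[
\Tr\,[u_j,S](S^\dagger+1)(f_i-f_i^0).
\]
On a cluster of $n$ loops, $\|f_i-f_i^0\|_2^2\leq Cn^3/L^2$. On an isolated loop, $S+1=(1-z)(1+U)G$ has norm at most $2\eta/\mu\leq2\mu$. By the Cauchy--Schwarz inequality all these contributions add up to at most $\rho_0\sqrt{\sigma_{xx}}$ in modulus, where $\mathbb E\rho_0^2\leq C\mu$.

On the edge cluster $\|\nabla f_i\|_2=\sqrt N/2L$. We lower $z$ to zero on this cluster, keeping $f_i$ and $u_j$ fixed. By Eqs.~(\ref{comm}) and (\ref{dB}), its contribution changes by at most $CP^{-3}(\sqrt N/L)\|\nabla u_j\|_2$. At $z=0$ the contribution is the sum over its links
\[
\sum f_i^{\mathrm{end}}\nabla u_j=\sum f_i^{\mathrm{end}}\nabla f_j-\sum\chi_j^{\mathrm{start}}\nabla f_i ,
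\]
where we summed by parts along closed loops. The first term on the right is $e_{ij}+O(N/L^2)$, because the edge loop encloses the area $1-O(1/L)$. For the second term we note that on the torus the links of the edge loop regroup into four-link loops as well. Around each of these $\sum\nabla f_i=0$, so a constant can be subtracted from $\chi_j$. The second term is thus at most $C(\sqrt N/L)\|\nabla\chi_j\|_2$ in modulus. Collecting all contributions and using Eq.~(\ref{positive}), we obtain
\[
|\sigma_{ij}-n_He_{ij}|\leq C\rho\sqrt{\sigma_{xx}},\qquad\rho^2=\rho_0^2+\frac{N}{P^8L^2},
\]
where $N$ now includes both spins. The diagonal elements give $\sigma_{xx}\leq C\rho^2$. The off-diagonal ones then give $|\sigma_{xy}-n_H|\leq C\rho^2$. This proves Eq.~(\ref{plateau}).

At large $|\epsilon|$ all four angles $\alpha_\nu$ lie within $\varphi=e^{\pi(\Delta+\delta)/4-\pi|\epsilon|/2}$ of the same limiting value, and $\eta_s\leq\varphi^2$. By Eq.~(\ref{P}), the conditions (\ref{cond}) hold for $|\epsilon|\geq\epsilon_0$, with $\epsilon_0$ independent of $L$. For $\delta\leq1$ one can take $e^{-\pi\epsilon_0}$ proportional to $\delta^{4/(d-1)}$. We choose $\mu$ small and then $L$ large. By Eq.~(\ref{plateau}) and Markov's inequality, $\sigma_{xy}(-\epsilon_0)<1/2$ and $\sigma_{xy}(\epsilon_0)>3/2$ with the prescribed probability. By continuity $\sigma_{xy}$ passes through $1/2$ and $3/2$ between these energies, and there Eq.~(\ref{main}) gives $\sigma_{xx}\geq1/10$. Let $P_0$ be the minimum of $P$ over $|\epsilon|\leq\epsilon_0+1$. Since $3\pi/14<\ln2$, Eq.~(\ref{slope}) gives Eq.~(\ref{window}) with $w=P_0/7$. By Eq.~(\ref{P}), $w\geq c\,\delta^{2+4/(d-1)}$ for $\delta\leq1$. As $d$ is arbitrary, (iii) follows.

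Equation (\ref{plateau}) also yields the intermediate plateau. For $\epsilon=0$, fixed $\delta$ and $\Delta\to\infty$, Eq.~(\ref{z}) gives $\vartheta_\uparrow\to\pi/2$ and $\vartheta_\downarrow\to0$, while $\varphi$, $\eta_s$ and $P$ are all of order $\delta^2/\Delta^2$. The conditions (\ref{cond}) then hold with $n_H=1$. At large Zeeman splitting the network therefore passes through three nearly quantized and nearly dissipationless states, $\sigma_{xy}\approx0,1,2$, which are separated by the two metallic regions.

The absence of the dephasing rate from Eq.~(\ref{main}) has a simple explanation. The mean circulation can differ from an integer in two ways. Either it is not quantized locally, or regions with different integer values coexist. Equations (\ref{step1}) and (\ref{step2}) show that both cost dissipation. If $S$ is a permutation, as in a classical network of chiral channels, $m$ is an integer. Then Eq.~(\ref{step2}) alone places $(\sigma_{xy},\sigma_{xx})$ on or above the semicircles of Ref.~\cite{DR}. One spin component of our network at $z=0$ has $\sigma_{xx}=\sigma_{xy}=1/2$, so the constant 5 in Eq.~(\ref{main}) cannot be replaced by a number below 1. The growth of the metallic region at strong exchange is also easy to understand. For $\epsilon_1<0<\epsilon_2$ the node transmits one spin state and reflects another. The nucleus then records the passage of the electron with a probability of order one, however large $\delta$ is.

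Our results concern the reservoir model. They do not decide whether the coherent network simulated in Ref.~\cite{KC} has a metallic phase, and they do not solve the many-body problem for nuclei with perfect memory. We have not found the optimal constant in Eq.~(\ref{main}). The width $w$ is only a lower bound, and at small $\delta$ it lies well below the scaling estimate of Ref.~\cite{KC2}.

In conclusion, we proved that in an elastically dephased conductor the deviation of the Hall conductivity from quantization is bounded by a universal multiple of the dissipative conductivity. For the CC network with nuclear spins this gives metallic regions of nonzero width, in which $\sigma_{xx}$ stays above a fixed fraction of $e^2/h$ for arbitrarily weak exchange. The metal also persists at strong exchange. Since Eq.~(\ref{main}) does not depend on the scatterer, it applies as well to reservoir models of the half-quantized Hall effect \cite{Zhou}, where in our geometry it requires $\sigma_{xx}\geq e^2/10h$.

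\end{document}
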